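\documentclass[a4paper]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\I}[1]{\mathtt{#1}}
\newcommand{\nul}{\emptyset}
\newcommand{\fun}{\Rightarrow}
\newcommand{\com}{\mathsf{com}}
\newcommand{\expt}{\mathsf{exp}}
\newcommand{\res}{{\restriction}}
\newcommand{\gam}{\mathbin{;_{\mathit{GAM}}}}
\newcommand{\Fix}{\mathit{Fix}}
\newcommand{\sq}{;\ }

\title{Game abstract machines, one message at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fredriksson and Ghica compile Idealised Concurrent Algol (ICA) into networks of
heap and register machines. Their main theorem is that the network for a term
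implements the game-semantic strategy of that term. We give a short,
self-contained proof of this theorem and of memory safety. One lemma shows that
the machines may be treated as if they handled one message at a time, because
the rules of the game exclude every harmful race. Copycat, composition,
diagonal and fixpoint then become four instances of one sequential copying
rule. The printed diagonal and fixpoint machines are faulty, and we repair them.
We also supply the omitted machines for parallel composition and semaphores.
\end{abstract}

\section{Introduction}

Game semantics describes a program by the messages it can exchange with its
environment~\cite{AJM,HO}, so it is natural to look for machines that really
exchange those messages. Danos, Herbelin and Regnier~\cite{DHR} related
sequential games to abstract machines. Fredriksson and Ghica~\cite{FG} carried
the idea over to distributed computation. They translate each term $M$ of ICA, a
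higher-order language with state and concurrency~\cite{GM}, into a net $G_M$ of
multi-threaded machines, which represent justification pointers by names as
in~\cite{GG}. Their main theorem states that $G_M$ implements the strategy
$\sigma_M$: it exhibits every play of $\sigma_M$, and its outputs never lead
out of $\sigma_M$.

Each machine runs only a few instructions per message. The difficulty is that
its threads share a heap, cells are freed while other threads are running, and
the network reorders messages. The proof in~\cite{FG}, the only one we know,
deals with this machine by machine. Copycat takes nine auxiliary results.
Composition takes a further induction on configurations, with a case for each
kind of message, and several of the remaining steps are only indicated.

\paragraph*{Contribution}
We separate concurrency from pointer manipulation and treat each once.

Concurrency is treated in Sec.~\ref{sec:orderly}. A thread uses only cells that
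belong to the ancestors of its input, and the rules of the game keep those
ancestors pending for as long as it needs them. Threads can therefore be
serialised. The trace seen from outside is a delayed view of the serial trace,
and strategies are closed under delay.

What remains is sequential. One copying rule describes all the structural
machines (Sec.~\ref{sec:relay}). The serial traces of the composition machine
are the usual interaction sequences with every move doubled, so composition
needs no analysis of configurations (Sec.~\ref{sec:comp}).

The outcome is Theorem~\ref{thm:main}, which covers all types, open terms,
recursion, state and concurrency, and includes memory safety. No lemma
of~\cite{FG} is used. Read literally, the theorem of~\cite{FG} is false, because
of errors in the code of the diagonal and of the fixpoint and in two rules of
the operational semantics. We prove it with these corrected.
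Sec.~\ref{sec:repairs} gives the counterexamples and lists our departures from
the printed text.

\paragraph*{Other related work}
The machines, their heap invariant and the view of composition as three
copycats come from~\cite{FG}, as does the observation behind
Lemma~\ref{lem:async}. Closure of strategies under reordering is due to
Laird~\cite{Laird} and to Ghica and Murawski~\cite{GM}. It has antecedents in
the theory of asynchronous systems~\cite{Udding,HJH} and a counterpart for event
structures~\cite{RW}. Our serialisation argument is in the tradition of
reduction~\cite{Lipton} and linearizability~\cite{HW}, whose connection with
copycat is developed by Oliveira Vale, Shao and Chen~\cite{OSC}. The
assume-guarantee induction in Sec.~\ref{sec:comp} follows Misra and
Chandy~\cite{MC}.

Other operational presentations of concurrent games use different machines.
Leafy automata~\cite{DLMW} confine each transition to a chain of ancestors, as
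we do, but their transitions are atomic by definition. Dixon and
Murawski~\cite{DM} build saturation into their automata, and note which swaps
preserve legality; Definition~\ref{def:play} is a variant of that observation.
Castellan and Clairambault use coloured Petri nets~\cite{CC}, and Sakayori et
al.\ prove that forwarders are identities in a dialect of the
$\pi$-calculus~\cite{SSCC}.

\section{Nets}\label{sec:nets}

\subsection{Heap and register machines}

We recall the machines (HRAMs) of~\cite{FG}. An \emph{engine} has finitely many
input and output ports, a piece of code for each input port, and a heap. The
heap maps \emph{names} to \emph{cells}, and a cell has two fields. Data are
names, integers and a null value $\nul$. A \emph{message} $(a,p,p',d)$ consists
of a port and three data. On receiving it, the engine starts a thread that runs
the code of $a$ with $(p,p',d,\nul)$ in its registers $r_0,\dots,r_3$. Threads
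share the heap and interleave one instruction at a time.

\begin{center}\small
\begin{tabular}{@{}ll@{}}
\toprule
$i\gets\I{new}\ j,k$ & create a cell $(r_j,r_k)$ and put its name in $r_i$\\
$i,j\gets\I{get}\ k$ & load the cell named $r_k$ into $r_i,r_j$\\
$\I{update}\ i,j$ & store $r_j$ in the second field of cell $r_i$;
  load the old cell into $r_i,r_j$\\
$\I{free}\ i$ & delete the cell named $r_i$ and clear $r_i$\\
$\I{flip}\ i,j$ & exchange $r_i$ and $r_j$\\
$i\gets\I{set}\ d$ & put the constant $d$ in $r_i$\\
$\I{ifzero}\ i\ C\ C'$ & clear $r_i$; run $C$ if it held $0$, and $C'$ if it
  held another integer\\
$\I{spark}\ a$ & send $(a,r_0,r_1,r_2)$ and end the thread\\
$\I{end}$ & end the thread\\
\midrule
$i\gets\I{op}\ j,k$ & put the result of an arithmetic operation on $r_j,r_k$
  in $r_i$\\
$\I{fork}\ C\ C'$ & run both $C$ and $C'$, each with a copy of the registers\\
$\I{join}$ & if cell $r_0$ is $(x,0)$, make it $(x,1)$ and end the thread;\\
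 & if it is $(x,1)$, delete it and put $x$ in $r_0$\\
$\I{await}\ b,b'$ & wait until the second field of cell $r_0$ is $b$, and in
  the same step make it $b'$\\
\bottomrule
\end{tabular}
\end{center}

Writing $\nul$ for a register discards a result or supplies a null argument.
The last four instructions are our choice for the extensions that~\cite{FG}
leaves unspecified. A thread \emph{faults} if its next instruction needs a cell
that is not in the heap, or an integer that it does not have.

\subsection{HRAM nets}

A \emph{net} is a finite set of engines, with external ports and a
point-to-point wiring. An engine is identified with the net that exposes all
its ports. Messages in transit form a multiset, the \emph{pool}. A \emph{run}
starts with no threads, cells or messages. Each step executes an instruction,
passes a message from the pool to its engine, or is an \emph{input} or an
\emph{output}. An input adds to the pool a message arriving at an external
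port, and an output removes one addressed to an external port. The
\emph{trace} of a run is its sequence of inputs and outputs. No name is created
twice in a run, whether by $\I{new}$ or by the environment.

\section{Game nets}

\subsection{Game traces}

An \emph{arena} is a set of ports, each belonging to O (inputs) or P (outputs)
and each a question or an answer. Some O-questions are \emph{initial}, and
questions may \emph{enable} non-initial ports of the other player. The arenas
$\expt$ and $\com$ have one initial question, which enables one answer. The
arena $A\otimes B$ is the disjoint union of $A$ and $B$. So is $A\fun B$, except
that the players of $A$ are exchanged, and the initial ports of $A$ cease to be
initial and are enabled by those of $B$.

Messages are now called \emph{moves}. A question $(a,p,p',d)$ has the
\emph{name} $p'$, created by its sender. A non-initial move $(a,p,p',d)$
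\emph{points to}, or is \emph{justified by}, the question named $p$, provided
that the port of that question enables $a$. An answer of $\expt$ carries an
integer $d$. All other fields are ignored. A \emph{game net} is a net whose
ports form an arena, which gives each question it sends a name created for that
question alone, and in which ignored fields affect only ignored fields. This
will be evident for all our nets. Traces are thus sequences of moves with
pointers, and we take them up to renaming.

The \emph{ancestors} of a move are its justifier, the justifier of that, and so
on. Its \emph{root} is the initial move at the end of this chain, or the move
itself if it is initial. A question is \emph{pending} until an answer points to
it. A sequence is \emph{complete} if no question is pending.

\begin{definition}\label{def:play}
Let $X$ be O or P. A sequence $s$ of moves is \emph{$X$-correct} if, for each
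$X$-move $m$ of $s$,
\begin{enumerate}
\item[(a)] $m$ is initial or comes after its justifier, and
\item[(b)] if $m$ answers $q$, then every other move of $s$ justified by $q$ is
a question with an answer before $m$.
\end{enumerate}
A \emph{play} is a sequence that is both O-correct and P-correct.
\end{definition}

Together, the conditions say that an answer to $q$ is the last move justified
by $q$ and follows the answers to all the others. Plays are therefore the
justified sequences that obey the rules of~\cite{GM}, called strict scoping and
nesting in~\cite{FG}:
\begin{description}
\item[\textsc{fork}] the justifier of a move is pending when the move is played;
\item[\textsc{wait}] a question is answered only after all the questions it
justifies.
\end{description}
Hence the justifier of a pending question is pending, and \emph{all ancestors of
a move are pending when it is played}. Note also that $X$-correctness passes to
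prefixes, and survives the appending of a move by the other player.

\begin{definition}
A \emph{strategy} is a non-empty, prefix-closed set $\sigma$ of plays such that
\begin{itemize}
\item if $s\in\sigma$ and $so$ is a play, where $o$ is an O-move, then
$so\in\sigma$;
\item if $s\,m\,n\,s'\in\sigma$ and $s\,n\,m\,s'$ is a play, where $m$ is a
P-move or $n$ is an O-move, then $s\,n\,m\,s'\in\sigma$ (\emph{saturation}).
\end{itemize}
A set of plays \emph{generates} the least strategy that contains it.
\end{definition}

\begin{definition}
A game net \emph{implements} $\sigma$ if every play of $\sigma$ is a trace of
the net, and $sp\in\sigma$ whenever $s\in\sigma$, $p$ is a P-move and $sp$ is a
trace. It is \emph{memory-safe} if, in runs with an O-correct trace, no thread
faults and all heaps are empty whenever the trace is complete.
\end{definition}

The first notion is that of~\cite{FG}. By induction on traces, a net implements
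a strategy $\sigma$ if and only if \emph{its O-correct traces are exactly the
plays of $\sigma$}. We use it in this form.

\subsection{Orderly engines}\label{sec:orderly}

The \emph{handler} of an input is the thread it starts, together with any
threads forked from that one. An input followed by all the outputs of its
handler is a \emph{reaction}. A \emph{serial trace} of an engine is an O-correct
sequence of reactions, obtained by letting each handler finish and deliver its
outputs before the next input is made.

\begin{definition}\label{def:orderly}
Let each cell that an engine creates be \emph{attached} to a question of the
reaction that creates it. If an input answers $q$, the cells attached to $q$
are the \emph{own} cells of its handler. The engine is \emph{orderly} if the
following hold for each serial trace $t$.
\begin{enumerate}
\item[(1)] $t$ is a play, and it leaves in the heap exactly the cells attached
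to its pending questions.
\item[(2)] If $to$ is a play, the handler of the input $o$, run alone after
$t$, does not fault. It uses only cells that it creates and cells attached to
ancestors of $o$.
\item[(3)] One instruction of this handler is its \emph{commit}. Before the
commit, apart from work on its registers, the handler may only create cells,
read or free its own cells, and read cells that are never updated. After the
commit it may only read or free its own cells and then send its outputs. If it
has no outputs, it ends with the commit.
\end{enumerate}
\end{definition}

These conditions concern one handler at a time. They suffice for all concurrent
runs.

\begin{theorem}\label{thm:orderly}
An orderly engine is memory-safe and implements the strategy generated by its
serial traces.
\end{theorem}

The theorem follows from the three lemmas below. Write $s\preceq t$, and call
$s$ a \emph{delayed view} of $t$, if every O-move of $t$ occurs in $s$, every
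P-move of $s$ occurs in $t$, and an O-move that precedes a P-move in $t$ also
precedes it in $s$, whenever both occur there. This relation is preserved by
restriction to a set of ports, and is reversed by exchanging O and P.

\begin{lemma}[Delay]\label{lem:delay}
Let $s\preceq t$.
\begin{enumerate}
\item[(i)] If $s$ is O-correct, so is $t$. If $t$ is P-correct, so is $s$.
\item[(ii)] If $s$ is O-correct and $t$ belongs to a strategy $\sigma$, then
$s\in\sigma$.
\item[(iii)] If both are plays and $s$ is complete, they have the same moves.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $m$ be an O-move of $t$. The conditions on $m$ in $t$ concern only $m$
and the O-moves of $t$ with the same justifier, and ask that certain P-moves
precede $m$. All these O-moves occur in $s$, so the required P-moves precede $m$
in $s$. They therefore occur in $t$ and precede $m$ there. The second claim is
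dual.

(ii) By (i), $s$ is a play. Let $s^+$ be $s$ followed by the P-moves of $t$ that
it lacks, and let $t^+$ be $t$ followed by the O-moves of $s$ that it lacks.
Then $s^+$ and $t^+$ have the same moves, $s^+\preceq t^+$, $s^+$ is O-correct
and $t^+$ is P-correct. By (i) both are plays, so $t^+\in\sigma$. Sort $t^+$
into $s^+$ by swapping adjacent moves that $s^+$ has in the opposite order. No
swap turns an O-move followed by a P-move into the reverse. Hence each
intermediate sequence $w$ satisfies $s^+\preceq w\preceq t^+$, and is a play by
(i). Saturation gives $s^+\in\sigma$, and so $s\in\sigma$.

(iii) As in (ii), $s^+$ and $t^+$ are plays. No P-move can extend a complete
play, so $s^+=s$ and $t^+$ is complete. An O-move leaves its root pending, so
$t^+$ does not end with one, and $t^+=t$.
\end{proof}

\begin{lemma}[Asynchrony]\label{lem:async}
The plays that are traces of a game net form a strategy.
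\end{lemma}

\begin{proof}
Traces are closed under prefixes, and an input is always possible. An input
only adds a message to the pool, so it can be moved earlier in a run. An output
only removes a message that no other step can use, so it can be moved later.
\end{proof}

\begin{lemma}[Serialisation]\label{lem:serial}
Consider a run of an orderly engine with an O-correct trace $s$. Then no thread
faults, $s\preceq t$ for some serial trace $t$, and the heap is empty if $s$ is
complete.
\end{lemma}

\begin{proof}
Call an input, and its handler, \emph{open} until the handler commits. Let $t$
list the reactions of the committed handlers in the order of their commits,
including outputs still to be sent. We show by induction on the run that $t$ is
a serial trace, that each committed handler behaves as in the serial run for
$t$, and that each open handler has so far behaved as it would if run alone
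after $t$.

A handler commits after its input and before its outputs. So $s\preceq tw$ for
any list $w$ of distinct open inputs. Thus $tw$ is O-correct by
Lemma~\ref{lem:delay}(i), and is a play by~(1). Taking $w=o$ and $w=o'o$, we
obtain:
\begin{quote}
$(*)$ The ancestors of an open input $o$ are pending in $t$, and no other open
input answers any of them.
\end{quote}
A cell attached to an ancestor of $o$ is therefore not an own cell of any other
handler, open or committed. By (3), since its creation the other handlers have
affected it only through their commits, which took place in the order of $t$.
By (1) and (2), the handler of $o$ thus finds the cells it needs just as it
would if run alone after $t$. Its next instruction has the same effect as in
that run, and does not fault.

If this instruction is its commit, $t$ grows by the reaction to $o$ and remains
serial. The other open handlers are not disturbed. Each cell they have read is
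either their own, and out of reach of other handlers by $(*)$, or is never
updated, and is still in the heap by $(*)$ and (1). A committed handler uses
only its own cells, which are likewise out of reach, so it finishes as in the
serial run. This completes the induction, and $s\preceq t$.

If $s$ is complete, Lemma~\ref{lem:delay}(i),(iii) shows that $t$ has the same
moves. So every handler has committed and sent its outputs, and by (3) has
finished with the heap. The heap is then the one left by $t$, which is empty
by~(1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:orderly}]
Let $\sigma$ be the generated strategy. Its plays are traces by
Lemma~\ref{lem:async}. Every O-correct trace lies in $\sigma$ by
Lemmas~\ref{lem:serial} and~\ref{lem:delay}(ii). Memory safety is part of
Lemma~\ref{lem:serial}.
\end{proof}

\begin{remark}
As in~\cite{FG}, our plays may have several roots, whereas~\cite{GM} lists plays
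with one root and interleaves them when composing. The two presentations of the
generated strategy agree. By (2), handlers with different roots use disjoint
cells, so the O-correct traces of an orderly engine are the interleavings of
those with one root. The proof above applies unchanged to the latter.
\end{remark}

\subsection{Copycat, diagonal and fixpoint}\label{sec:relay}

The structural engines have the following arenas. Components joined by
$\leadsto$ are copies of the same arena.

\begin{center}
\begin{tabular}{@{}lll@{}}
\toprule
engine & arena & source $\leadsto$ target\\
\midrule
copycat & $A\fun A'$ & $A'\leadsto A$\\
diagonal $\delta$ & $A_1\fun(A_2\otimes A_3)$ &
  $A_2\leadsto A_1$, \ $A_3\leadsto A_1$\\
fixpoint $\Fix$ & $(X\fun Y)\fun Z$ & $Z\leadsto Y$, \ $X\leadsto Y$\\
composition $K$ & $((A\fun B)\otimes(B'\fun C))\fun(A'\fun C')$ &
  $C'\leadsto C$, \ $B'\leadsto B$, \ $A\leadsto A'$\\
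\bottomrule
\end{tabular}
\end{center}

Call a move an \emph{opening} if it is initial in a source. In all four arenas,
an opening is an O-move, and it is either initial in the whole arena or enabled
by the initial moves of a target. The initial moves of a target are P-moves,
enabled by the initial moves of the whole arena. There is no other enabling
between components.

\begin{definition}\label{def:copy}
A \emph{copying sequence} is an O-correct sequence
$m_1\bar m_1\cdots m_n\bar m_n$. Here each $m_i$ is an O-move, and the
\emph{copy} $\bar m$ of an O-move $m$ is the same move, with the same value,
played by P as follows.
\begin{itemize}
\item If $m$ is an opening, $\bar m$ is played in the corresponding target and
points to the root of $m$.
\item Otherwise $m$ points to some $\bar q$. Then $\bar m$ is played in the
component of $q$ and points to $q$.
\end{itemize}
\end{definition}

For the first three arenas this is the usual description of the identity, the
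diagonal and the fixpoint strategy of Hyland and Ong~\cite[p.~364]{HO}, which is
the specification of $\Fix$ in~\cite{FG}. The corresponding concurrent
strategies are those generated by the copying sequences.

The engines use the macros of~\cite{FG}. The table shows their effect on
registers $(p,p',d,x)$, where $u$ is a new name and $(p_1,p_2)$ is the cell
named $p$.

\begin{center}\small
\begin{tabular}{@{}llll@{}}
\toprule
macro & code & heap & registers afterwards\\
\midrule
$\I{cci}$ & $\I{flip}\ 0,1\sq 1\gets\I{new}\ 0,3$
  & $u\mapsto(p',x)$ & $(p',u,d,x)$\\
$\I{ccq}$ & $1\gets\I{new}\ 1,3\sq 0,3\gets\I{get}\ 0$
  & $u\mapsto(p',x)$ & $(p_1,u,d,p_2)$\\
$\I{cca}$ & $\I{flip}\ 0,1\sq 0,3\gets\I{get}\ 1\sq\I{free}\ 1$
  & $p$ freed & $(p_1,\nul,d,p_2)$\\
$\I{exi}$ & $0,3\gets\I{get}\ 0\sq 1\gets\I{new}\ 1,0$
  & $u\mapsto(p',p_1)$ & $(p_1,u,d,p_2)$\\
$\I{exq}$ & $\nul,0\gets\I{get}\ 0\sq 1\gets\I{new}\ 1,3$
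  & $u\mapsto(p',x)$ & $(p_2,u,d,x)$\\
\bottomrule
\end{tabular}
\end{center}

The \emph{copycat} runs $\I{cci}$ on openings, $\I{ccq}$ on other questions and
$\I{cca}$ on answers, and then sparks the corresponding port of the other
component. The engine $K$ does the same on each of its three pairs, except that
openings in $B'$ run $\I{exi}$ and openings in $A$ run $\I{exq}$.

The \emph{diagonal} also runs the copycat code, with two changes. A question
arriving in $A_i$, for $i=2,3$, first runs $3\gets\I{set}\ (i-2)$. A move
arriving in $A_1$ ends with $\I{ifzero}\ 3$, which sends it to $A_2$ on $0$ and
to $A_3$ otherwise.

The \emph{fixpoint} routes moves in the same way, with $Y,Z,X$ in place of
$A_1,A_2,A_3$. It has three items to remember for a question, so it uses two
cells. Let $\I{tag}$ be $3\gets\I{set}\ 1$ at the ports of $X$ and
$3\gets\I{set}\ 0$ elsewhere. The code before routing is:
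\[
\begin{array}{ll}
\text{opening in }Z &
 \I{flip}\ 0,1\sq 1\gets\I{new}\ 0,0\sq\I{tag}\sq 1\gets\I{new}\ 1,3\\
\text{opening in }X &
 0,\nul\gets\I{get}\ 0\sq\nul,0\gets\I{get}\ 0\sq 1\gets\I{new}\ 1,0\sq
 \I{tag}\sq 1\gets\I{new}\ 1,3\\
\text{other question} &
 1\gets\I{new}\ 1,\nul\sq\I{tag}\sq\I{ccq}\sq 0,\nul\gets\I{get}\ 0\\
\text{answer} &
 \I{cca}\sq\I{flip}\ 0,1\sq 0,\nul\gets\I{get}\ 1\sq\I{free}\ 1.
\end{array}
\]

\begin{theorem}\label{thm:relay}
The four engines are orderly, and their serial traces are their copying
sequences.
\end{theorem}

\begin{proof}
We first show that copying sequences are plays. Suppose that $t$ is a copying
sequence and $tm$ is a play. In $t$, an O-question $q$ is pending exactly when
$\bar q$ is. The justifier of $\bar m$ is either the root of $m$, or a question
$q$ such that $m$ points to $\bar q$. In both cases it is pending, which gives
\textsc{fork}.

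For \textsc{wait}, let $m$ answer $\bar q$. Suppose that some question justified
by $q$ is pending in $tm$, and let $\bar n$ be the earliest. Then $n$ is pending
too, so it does not point to $\bar q$. Hence $n$ is an opening with root $q$,
and $n\neq q$ because $\bar q$ has been answered. So $n$ points to an initial
move of a target. That move is justified by $q$, is pending because $n$ is, and
precedes $\bar n$. This is a contradiction.

We turn to the code. By induction on the serial trace, the heap consists of the
following cells for each pending question $\bar q$, attached to $\bar q$. Write
$u$ for the name of $\bar q$ and $v$ for the name of $q$.
\begin{itemize}
\item In copycat, $\delta$ and $K$ there is one cell $u\mapsto(v,x)$. In
$\delta$, $x=i-2$ if $q$ is in $A_i$ with $i=2,3$. In $K$, $x$ names the root of
$q$ if $q$ is an opening in $B'$.
\item In $\Fix$ there are two cells $u\mapsto(w,x)$ and $w\mapsto(v,y)$. Here
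$x$ is $1$ if $q$ is in $X$ and $0$ otherwise, and $y$ names the root of $q$ if
$q$ is an opening.
\end{itemize}
Indeed, an initial input is its own root, and its handler puts its name in
$r_0$. An opening in $B'$ points to the copy of its root, so $\I{exi}$ finds the
root in the first field. An opening in $A$ of $K$, or in $X$ of $\Fix$, points
to the copy of an opening with the same root, and reads that root from $x$ or
$y$ respectively. Any other input points to some $\bar q$ and reads the name of
$q$, with its component where there is a choice. So each handler sends the copy
of its input. The handler of a question creates the stated cells, and the
handler of an answer frees its own.

This proves (1) and (2) of Definition~\ref{def:orderly}. No cell is ever
updated, so (3) holds with the last heap instruction as the commit.
\end{proof}

\subsection{Composition}\label{sec:comp}

An \emph{interaction} is a justified sequence $u$ of moves of $A$, $B$ and $C$,
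in which initial moves of $A$ point to initial moves of $B$, and these point to
initial moves of $C$. The restrictions $u\res A,B$ and $u\res B,C$ delete the
remaining component. In $u\res A,C$, each initial move of $A$ is also redirected
to its root. The composite of strategies $\sigma$ on $A\fun B$ and $\tau$ on
$B\fun C$ is
\[
\sigma;\tau=\{u\res A,C\mid u\res A,B\in\sigma,\ u\res B,C\in\tau\}.
\]
It is a standard fact about the model that this is a
strategy~\cite{GM}.\footnote{Here is the argument in our notation. The
conditions on an O-move of an arrow arena mention only moves on its own side of
the arrow. So $u\res A,C$ is O-correct, and it is a play by the doubling below
and Theorem~\ref{thm:relay}. Suppose that appending or advancing an O-move, or
postponing a P-move, turns it into another play. For the same reason, the same
change in $u$ leaves the other two restrictions O-correct. They stay in $\sigma$
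and $\tau$ by Lemma~\ref{lem:delay}(ii).}
For game nets $f$ on $A\fun B$ and $g$ on $B\fun C$, the net $f\gam g$ consists
of $K$, with $f$ wired to its ports $A\fun B$ and $g$ wired to its ports
$B'\fun C$. The ports $A'\fun C'$ are external.

\begin{theorem}\label{thm:comp}
If $f$ and $g$ implement strategies $\sigma$ and $\tau$, then $f\gam g$
implements $\sigma;\tau$. It is memory-safe if $f$ and $g$ are.
\end{theorem}

\begin{proof}
For a sequence $k$ in the arena of $K$, let $k_f,k_g,k_e$ be its restrictions to
$A\fun B$, $B'\fun C$ and $A'\fun C'$. Each is read in its own arena, so the
players are exchanged in $k_f$ and $k_g$. Regard a message between two of
$f,g,K$ as output by one and input by the other at the moment it is sent. A run
of $f\gam g$ then consists of runs of $K,f,g$ with traces $k,k_f,k_g$, and its
own trace is $k_e$. Conversely, any three such runs can be combined, after
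renaming their private names apart.

The only enabling between the three parts goes from initial O-moves to P-moves.
Hence:
\begin{enumerate}
\item[(A)] $k$ is O-correct if and only if $k_f,k_g$ are P-correct and $k_e$ is
O-correct;
\item[(B)] if $k$ is P-correct, then $k_f,k_g$ are O-correct and $k_e$ is
P-correct.
\end{enumerate}
Merging each move of a copying sequence $t$ with its copy gives an interaction
$u$. Conversely, \emph{doubling} replaces each move of $u$ by the corresponding
input of $K$, followed by its copy. In both directions
\begin{equation}\label{eq:double}
t_f=u\res A,B,\qquad t_g=u\res B,C,\qquad t_e=u\res A,C,
\end{equation}
the last because the copy of an opening points to its root.

\emph{Every play of $\sigma;\tau$ is a trace.} Double an interaction that
witnesses it. The result $t$ is O-correct by (A) and~\eqref{eq:double}, so it is
a trace of $K$ by Theorem~\ref{thm:relay}. Since $t_f\in\sigma$ and
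$t_g\in\tau$ are traces of $f$ and $g$, $t_e$ is a trace of $f\gam g$.

\emph{Every O-correct trace is in $\sigma;\tau$.} Take a run in which $k_e$ is
O-correct. We show that $k$ is a play, by induction on its length. If its last
move is a P-move, $k$ is O-correct, and is a play by Theorems~\ref{thm:orderly}
and~\ref{thm:relay}. Otherwise $k$ is P-correct. Then $k_f,k_g$ are O-correct by
(B), so they lie in $\sigma,\tau$, and $k$ is O-correct by (A).

Thus $k_f\in\sigma$ and $k_g\in\tau$. Lemma~\ref{lem:serial} gives a copying
sequence $t$ with $k\preceq t$. By restriction,
\[
t_f\preceq k_f,\qquad t_g\preceq k_g,\qquad k_e\preceq t_e.
\]
As $t_f,t_g$ are O-correct by (B), Lemma~\ref{lem:delay}(ii) gives
$t_f\in\sigma$ and $t_g\in\tau$. So $t_e\in\sigma;\tau$ by~\eqref{eq:double},
and $k_e\in\sigma;\tau$ by Lemma~\ref{lem:delay}(ii) again.

\emph{Memory safety.} The three component runs have O-correct traces, so none
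faults. If $k_e$ is complete, so are $k,k_f,k_g$, because a pending question of
$k$ has a pending root, which lies in $k_e$. All heaps are then empty.
\end{proof}

\subsection{The remaining constants}

Let $\beta$ be $\expt$ or $\com$. In the type of a constant, write $q_i,a_i$ for
the ports of the $i$th ground type and $q,a$ for those of the result.
Table~\ref{tab:const} lists the responses of each constant. A response points to
the question that enables it, among the input and its ancestors. The strategy of
the constant is generated by the O-correct sequences of these reactions. These
are the usual strategies~\cite{GM}, with variables and semaphores written as
products as in~\cite{FG}.

\begin{table}[t]
\centering\small
\begin{tabular}{@{}lll@{}}
\toprule
input & response & code\\
\midrule
\multicolumn{3}{@{}l}{numeral $n:\expt$, and $\mathsf{skip}:\com$ with the value
ignored}\\
$q$ & $a(n)$ & $\I{ret}\sq 2\gets\I{set}\ n\sq\I{spark}\ a$\\
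\midrule
\multicolumn{3}{@{}l}{$\mathsf{op}:\expt_1\to\expt_2\to\expt$, and
$\mathsf{seq}:\com_1\to\beta_2\to\beta$ with $\I{op}$ omitted}\\
$q$ & $q_1$ & $\I{cci}\sq\I{spark}\ q_1$\\
$a_1(m)$ & $q_2$ & $\I{cca}\sq 1\gets\I{new}\ 0,2\sq\I{spark}\ q_2$\\
$a_2(n)$ & $a(m\mathbin{\mathsf{op}}n)$ &
  $\I{cca}\sq 2\gets\I{op}\ 3,2\sq\I{spark}\ a$\\
\midrule
\multicolumn{3}{@{}l}{$\mathsf{if}:\expt_1\to\beta_2\to\beta_3\to\beta$}\\
$q$ & $q_1$ & $\I{cci}\sq\I{spark}\ q_1$\\
$a_1(n)$ & $q_3$ if $n=0$, else $q_2$ &
  $\I{cca}\sq\I{flip}\ 0,1\sq\I{cci}\sq
   \I{ifzero}\ 2\ (\I{spark}\ q_3)\ (\I{spark}\ q_2)$\\
$a_2(n)$, $a_3(n)$ & $a(n)$ & $\I{cca}\sq\I{spark}\ a$\\
\midrule
\multicolumn{3}{@{}l}{$\mathsf{par}:\com_1\to\com_2\to\com$}\\
$q$ & $q_1\,q_2$ (either order) &
  $3\gets\I{set}\ 0\sq\I{cci}\sq 3\gets\I{new}\ 1,\nul\sq
   1\gets\I{new}\ 1,\nul;$\\
 & & $\I{fork}\ (\I{spark}\ q_1)\ (\I{flip}\ 1,3\sq\I{spark}\ q_2)$\\
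$a_1$, $a_2$ & none to the first, $a$ to the second &
  $\I{cca}\sq\I{join}\sq\I{spark}\ a$\\
\midrule
\multicolumn{3}{@{}l}{$\mathsf{newvar}:
(\expt_1\times(\expt_2\to\com_3)\to\beta_4)\to\beta$}\\
$q$ & $q_4$; state becomes $0$ &
  $3\gets\I{set}\ 0\sq\I{cci}\sq\I{spark}\ q_4$\\
$q_1$ & $a_1(\text{state})$ &
  $\nul,2\gets\I{get}\ 0\sq\I{ret}\sq\I{spark}\ a_1$\\
$q_3$ & $q_2$ & $\I{flip}\ 0,1\sq 1\gets\I{new}\ 0,1\sq\I{spark}\ q_2$\\
$a_2(n)$ & $a_3$; state becomes $n$ &
  $\nul,3\gets\I{get}\ 0\sq\I{update}\ 3,2\sq\I{cca}\sq\I{spark}\ a_3$\\
$a_4(n)$ & $a(n)$ & $\I{cca}\sq\I{spark}\ a$\\
\midrule
\multicolumn{3}{@{}l}{$\mathsf{newsem}:
(\com_1\times\com_2\to\beta_3)\to\beta$}\\
$q$ & $q_3$; state becomes $0$ &
  $3\gets\I{set}\ 0\sq\I{cci}\sq\I{spark}\ q_3$\\
$q_1$, in state $0$ & $a_1$; state becomes $1$ &
  $\I{await}\ 0,1\sq\I{ret}\sq\I{spark}\ a_1$\\
$q_2$, in state $1$ & $a_2$; state becomes $0$ &
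  $\I{await}\ 1,0\sq\I{ret}\sq\I{spark}\ a_2$\\
$a_3(n)$ & $a(n)$ & $\I{cca}\sq\I{spark}\ a$\\
\bottomrule
\end{tabular}
\caption{The constants. Each root has a separate state, and $\I{ret}$
abbreviates $\I{flip}\ 0,1\sq 1\gets\I{set}\ \nul$. A unary operation responds
to $a_1$ as a binary one does to $a_2$, with operand $r_2$ alone.}
\label{tab:const}
\end{table}

\begin{theorem}\label{thm:const}
The engines of Table~\ref{tab:const} are orderly, and their serial traces are
the O-correct sequences of the listed reactions.
\end{theorem}

\begin{proof}
Every response points to an O-question among the input and its ancestors, and
such a question is pending. An O-question is answered either at once, or in
response to the answer to the last pending question that it justifies. So the
listed sequences are plays.

In a serial run, each pending P-question has one cell, at its name and attached
to it. Except in $\mathsf{par}$, the first field names its justifier. The second
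field matters in four cases. It holds the first operand for $q_2$ of
$\mathsf{op}$, the state for $q_4$ of $\mathsf{newvar}$ and $q_3$ of
$\mathsf{newsem}$, and the name of the ancestor $q_4$ for $q_2$ of
$\mathsf{newvar}$. In $\mathsf{par}$, the first field names a \emph{join cell}.
This cell is attached to $q$, and holds the name of $q$ and the number of
answers received.

Each line of the table preserves this description, produces the listed
response, and uses only new cells and cells of ancestors. This gives (1) and
(2). Apart from new and own cells, a handler accesses only the state or the join
cell, and does so in a single instruction, after which it creates no cell. Take
that instruction as the commit. If there is none, take the last heap
instruction, or the first instruction if the heap is not used. This gives (3).
\end{proof}

\section{Compilation of ICA}

\subsection{The language and its compiler}

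ICA is the call-by-name typed $\lambda$-calculus over $\expt$ and $\com$, with
products, fixpoints at all types and the constants of Table~\ref{tab:const}.
Dereferencing, assignment and the semaphore operations are projections. Types
denote arenas, with $\otimes$ for products and $\fun$ for functions. A term
$\Gamma\vdash M:A$ is compiled to a game net on $\Gamma\fun A$.

A variable or a projection is a copycat, a fixpoint constant is $\Fix$, and any
other constant is its engine. Ports that such an engine does not use, those of
the context for example, are given the code $\I{end}$. No O-correct trace
reaches them. The other clauses are
\begin{align*}
G_{\lambda x.M}&=G_M,\\
G_{\langle M,N\rangle}&=\delta\gam(G_M\otimes G_N),\\
G_{MN}&=\delta\gam(G_M\otimes G_N)\gam\mathit{eval}.
\end{align*}
Here $\otimes$ puts two nets side by side, and $(\Gamma\otimes A)\fun B$ is the
same arena as $\Gamma\fun(A\fun B)$. By the same identity, $\mathit{eval}$ is
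the copycat on $A\fun B$, read as a net on $((A\fun B)\otimes A)\fun B$.

The strategy $\sigma_M$ is given by the standard interpretation in the cartesian
closed category of~\cite{GM}. It satisfies the same clauses, with each engine
replaced by its strategy, $\gam$ by composition of strategies, and $\otimes$ by
the set of all interleavings.

\begin{theorem}\label{thm:main}
For every ICA term $\Gamma\vdash M:A$, the net $G_M$ implements $\sigma_M$ and
is memory-safe.
\end{theorem}

\begin{proof}
By induction on $M$. Theorems~\ref{thm:orderly}, \ref{thm:relay}
and~\ref{thm:const} cover variables, constants, $\delta$ and $\mathit{eval}$.
Abstraction changes neither the net nor the strategy. A run of $G_M\otimes G_N$
is an interleaving of runs of the two nets. Its trace is O-correct, or complete,
exactly when both of theirs are, since the conditions on an O-move mention only
moves of its own half. So $G_M\otimes G_N$ implements $\sigma_M\otimes\sigma_N$
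and is memory-safe. Theorem~\ref{thm:comp} now covers pairing and application.
\end{proof}

\subsection{Corrections to the printed compiler}\label{sec:repairs}

The engines for copycat, $K$, numerals, $\mathsf{if}$ and $\mathsf{newvar}$ are
those of~\cite{FG}. We read the projection in its clause for variables as plain
wiring, and we have added pairing and the constants whose code it omits. The
following corrections are needed for the theorem to hold.

\paragraph*{Fixpoint}
In~\cite{FG}, $\Fix$ is the diagonal with its ports regrouped. At type $\com$,
omitting values, that engine has the trace
\[
(q_Z,p_0,p_1)\ (q_Y,p_1,p_2)\ (q_X,p_2,p_3)\ (q_Y,p_3,p_4).
\]
The first three moves are a play of the fixpoint strategy. The last is illegal,
since $q_X$ does not enable $q_Y$: it should point to $p_1$. Our engine
remembers the root for this purpose.

\paragraph*{Diagonal}
The printed code sets the tag in $r_3$ only for initial questions. At type
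$(\com\to\com)\to\com$, let O ask the innermost question in $A_2$. Its copy is
stored with tag $\nul$, and the handler of the answer is stuck at $\I{ifzero}$.
We set the tag for every question arriving in $A_2$ or $A_3$.

\paragraph*{Operational rules}
The printed rule for $\I{new}$ avoids only the names in the local heap. It lets
copycat respond to $(q,p_0,p_1)$ with $(q',p_1,p_1)$, which breaks the
uniqueness of names in plays. We use the usual nominal convention that created
names are fresh. The printed rule for $\I{flip}$ fails to exchange the
registers, and we follow its description in the text.

\medskip
Finally, the composition theorem of~\cite{FG} is stated for arbitrary sets of
plays, and Theorem~\ref{thm:comp} for strategies. Some such restriction is
necessary. The engine for a numeral implements the set $\{\epsilon\}$. The
composite of this set with copycat contains an initial question and no answer,
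yet the composite net answers.

\section{Conclusions, further work}

The rules \textsc{fork} and \textsc{wait} act as an ownership discipline for the
heap, and saturation absorbs the delays of the network. With these two facts in
hand, a machine can be verified one message at a time. A further constant needs
only the sequential checks of Definition~\ref{def:orderly}.

Like the original theorem, ours concerns finite traces, and says nothing about
fairness or guaranteed termination. It also leaves aside the C prototype and the
optimised application net of~\cite{FG}. The latter merges several copying
engines into one, and is a natural next candidate for the method of
Sec.~\ref{sec:comp}.

\end{document}
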